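\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\newtheorem{que}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Law}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}

\title[Destruction and preservation of normality]{Destruction and preservation of normality\\ beyond CPE and determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrams and Downarowicz proved that every non-superficial deterministic set $S\subset\N$ destroys $\mu$-normality when $\mu$ has completely positive entropy (CPE) and is not i.i.d. We relax both hypotheses. The measure may be any invariant measure whose coordinates are dependent given its Pinsker factor, and the set may have small positive entropy, provided it is disjoint from that factor. For the Gauss measure, and for all non-i.i.d.\ $\phi$-mixing measures, the admissible entropy is proportional to the density of the boundary of $S$. For Markov chains this order is optimal. We also prove that some non-deterministic set preserves $\mu$-normality if and only if $\mu$ is periodic, and that some non-deterministic set preserves simple $\mu$-normality if and only if $h(\mu)=0$. This rests on a joining theorem for processes of positive entropy, and settles two questions of Abrams and Downarowicz. Finally, for every measure of positive entropy, we describe the non-superficial sets preserving normality in terms of one factor of entropy zero.
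\end{abstract}

\maketitle

\section{Introduction}

A sequence of digits is \emph{normal} if all blocks of equal length occur in it with equal frequency. More generally, given a shift-invariant measure $\mu$, a sequence $x$ is \emph{$\mu$-normal} if its block frequencies are those prescribed by $\mu$. What remains of this property when $x$ is read only along a set $S\subset\N$?

For classical normality the answer has long been known. Wall~\cite{Wa} showed that arithmetic progressions preserve it. By the work of Weiss~\cite{We} and Kamae~\cite{K1}, a set of positive lower density preserves it exactly when the set is deterministic. Continued fractions behave in the opposite way: Heersink and Vandehey~\cite{HV} found that every nontrivial progression destroys normality for the Gauss measure. Abrams and Downarowicz~\cite{AD} extended this to all non-i.i.d.\ measures with CPE and all deterministic sets, apart from the ``superficial'' ones, which essentially consist of long intervals. They also showed that no non-deterministic set preserves normality for a measure with CPE.

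Three problems are left by these results.
\begin{enumerate}
\item What replaces the condition ``not i.i.d.'' for a measure without CPE?
\item How much entropy may a set have and still be certain to destroy normality?
\item For which measures can a non-deterministic set preserve normality, or simple normality?
\end{enumerate}
For simple normality the third problem was left open even for measures with CPE. It is Question~3 in~\cite{AD}, and Question~4 there is the underlying problem about joinings.

We show that the relevant property in (1) is independence of the coordinates \emph{conditionally on the Pinsker factor}. A measure without it has no non-superficial normality-preserving sets. The proof compares prediction errors and needs no mixing assumption. For (2) we obtain a positive threshold, which is linear in the boundary density of $S$ for $\phi$-mixing measures and can decay arbitrarily fast for other measures with CPE. Problem (3) is solved completely, without assuming ergodicity.

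We do not obtain an explicit list of the deterministic sets which preserve normality for a measure of entropy zero. For ergodic measures we give a necessary and sufficient condition in terms of joinings. Example~\ref{ex:gauss} shows that an explicit classification would contain Furstenberg's $\times2,\times3$ problem.

\section{Preliminaries}

\subsection{Generic points}
The alphabet $\Lambda$ is finite or countable, with $\#\Lambda\ge2$, and $\sigma$ is the shift. We write $\bar\Lambda$ for $\Lambda$ if it is finite and for its one-point compactification otherwise. An invariant measure on $\Lambda^\N$ is identified with its bilateral extension, that is, with the law of a stationary process $(x_n)_{n\in\Z}$. Measures are not assumed ergodic unless we say so. A \emph{finite coarsening} of $x$ is a process $u_n=\pi(x_n)$, where $\pi$ has finite range. We write $\Law(\cdot\,|\,\cdot)$ for a conditional law and $\|P-Q\|=\sup_B|P(B)-Q(B)|$.

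For a sequence $w$ over a compact metric alphabet, put $\Av_NF(w)=\frac1N\sum_{n=1}^NF(\sigma^nw)$. We say that $w$ \emph{generates} $\mu$ along $(N_k)$, or \emph{quasi-generates} $\mu$, if $\Av_{N_k}F(w)\to\int F\,d\mu$ for every continuous function $F$ of finitely many coordinates $0,\dots,r$. If this holds with $N_k=k$, then $w$ is \emph{$\mu$-normal}. For a measure on $\Lambda^\N$ it suffices to test indicators of cylinders, and $\mu$-normal sequences always exist.

\subsection{Sets of integers}
Throughout, $S=\{s_1<s_2<\cdots\}$ is infinite and $x|_S=(x_{s_1},x_{s_2},\dots)$. The measures quasi-generated by $\one_S$ are \emph{derived} from $S$. They form a compact set. If all of them have entropy zero, $S$ is \emph{deterministic}. The \emph{boundary density} of an invariant measure $\nu$ on $\{0,1\}^\N$ is
\[
b(\nu)=\nu([10])=\nu([01]).
\]
The set $S$ is \emph{superficial} if $b(\nu)=0$ for all derived $\nu$. Equivalently, each derived measure is a convex combination of the point masses $\delta_{\bar0},\delta_{\bar1}$ at the constant sequences.

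The set $S$ \emph{preserves} $\mu$-normality if $x|_S$ is $\mu$-normal for every $\mu$-normal $x$, and \emph{destroys} it if this happens for no $\mu$-normal $x$. It \emph{preserves simple $\mu$-normality} if, for every $\mu$-normal $x$, each symbol $a$ has frequency $\mu([a])$ in $x|_S$.

\subsection{Entropy, joinings and mixing}
Logarithms are natural. The \emph{Pinsker factor} $\Pi$ of $\mu$ is its largest factor of entropy zero, and CPE means that $\Pi$ is trivial. A \emph{joining} is an invariant coupling, and two systems are \emph{disjoint} if the product is their only joining. We use the following standard facts (see~\cite{Gl,Pa}).

If $u$ is a finite coarsening of $x$, then its tail $\bigcap_n\sigma(u_{\le-n})$ is contained in $\Pi$. If $u$ is a finite-valued stationary process on an invertible system with a factor $\Y$, the Abramov--Rokhlin formula gives
\[
H(u_0|u_{<0})-H(u_0|u_{<0},\Y)\le h(\Y).
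\]
By the chain rule and Pinsker's inequality, it follows that
\begin{equation}\label{eq:ent}
\E\big\|\Law(u_{[1,L]}|u_{\le0},\Y)-\Law(u_{[1,L]}|u_{\le0})\big\|^2\le \tfrac12L\,h(\Y)\qquad(L\ge1).
\end{equation}
In particular, the two conditional laws coincide when $h(\Y)=0$.

The measure $\mu$ is \emph{$\phi$-mixing} if
\[
\phi(N)=\sup\big\{|\mu(B|C)-\mu(B)|:\ C\in\sigma(x_{\le0}),\ \mu(C)>0,\ B\in\sigma(x_{\ge N})\big\}\longrightarrow0.
\]
Mixing finite Markov chains and the Gauss measure have this property (for the latter see~\cite{IK}). We call $\mu$ \emph{periodic} if there is $q\ge1$ such that $x_q=x_0$ almost surely.

\subsection{Known results}
The following statements are from~\cite{AD}.
\begin{itemize}
\item A set of lower density zero does not preserve simple $\mu$-normality, whatever $\mu$ is (Theorem~7).
\item Superficial sets never destroy $\mu$-normality. Those of positive lower density preserve it when $\mu$ is ergodic (Theorems~6 and~8).
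\item If $\mu$ has CPE and is not i.i.d., non-superficial deterministic sets destroy $\mu$-normality (Theorem~9).
\item For a nontrivial $\mu$ with CPE, non-deterministic sets do not preserve $\mu$-normality (Theorem~10).
\end{itemize}
Only the first is used in our proofs.

\section{Our results}

\subsection{Conditionally independent measures}
\begin{defn}
An invariant measure $\mu$ is \emph{conditionally independent} if the coordinates $x_n$ are independent given $\Pi$. Its \emph{parameter measure} $\kappa$ is then the law of the process $p_n=\Law(x_n|\Pi)$. The alphabet of this process is the compact space $\Delta$ of probability measures on $\bar\Lambda$.
\end{defn}
Note that $h(\kappa)=0$. A measure with CPE is conditionally independent only if it is i.i.d. For finite $\Lambda$, conditional independence means that $h(\mu)=H(x_0|\Pi)$.

\subsection{Main results}
\begin{thm}\label{thm:destroy}
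Suppose that $\mu$ is not conditionally independent, or that it is mixing of all orders and not i.i.d. For every $\delta>0$ there is $\eps>0$ such that $S$ destroys $\mu$-normality whenever at least one measure $\nu$ derived from $S$ is disjoint from the Pinsker factor of $\mu$ and satisfies
\[
b(\nu)\ge\delta,\qquad h(\nu)<\eps.
\]
\end{thm}

Under CPE the disjointness is automatic, so \cite[Theorem~9]{AD} is the case where $\Pi$ is trivial and all derived measures have entropy zero. As another special case, all progressions of difference at least $2$ destroy normality for every totally ergodic measure that is not conditionally independent.

\begin{thm}\label{thm:linear}
Let $\mu$ be $\phi$-mixing and not i.i.d.\ (for instance, the Gauss measure). There is $c>0$ such that $S$ destroys $\mu$-normality whenever some derived measure satisfies $h(\nu)<c\,b(\nu)$.
\end{thm}

The linear order cannot be improved for Markov chains (Example~\ref{ex:markov}), and no rate is valid for all measures with CPE (Example~\ref{ex:renewal}).

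\begin{thm}\label{thm:nondet}
Let $\mu$ be any invariant measure.
\begin{enumerate}[\rm(a)]
\item Some non-deterministic set preserves simple $\mu$-normality if and only if $h(\mu)=0$.
\item Some non-deterministic set preserves $\mu$-normality if and only if $\mu$ is periodic.
\end{enumerate}
\end{thm}

Part (a) answers \cite[Question~3]{AD} in the negative. Part (b) gives the exact range of validity of \cite[Theorem~10]{AD}. The main tool for (a) is the following positive answer to \cite[Question~4]{AD}. The case where one measure is uniform Bernoulli is due to Kamae \cite[Lemma~3.1]{K1}; see also \cite[Theorem~5.5]{BDV}.

\begin{thm}\label{thm:join}
Let $\mu,\nu$ be invariant measures of positive entropy on finite or countable alphabets. There are symbols $a,a'$ and a joining $\xi$ of $\mu$ and $\nu$ such that
\[
\xi(x_0=a,\ y_0=a')>\mu([a])\,\nu([a']).
\]
Moreover, under $\xi$ the process $x$ is independent of the shift-invariant events of $y$.
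\end{thm}

\begin{cor}\label{cor:simple}
The sets preserving simple $\mu$-normality are precisely the deterministic sets of positive lower density if and only if $h(\mu)>0$ and $x_0$ is independent of $\Pi$. In particular, this is so for every nontrivial measure with CPE.
\end{cor}

The next theorem reduces the preservation problem to entropy zero. For i.i.d.\ measures $\kappa$ is a point mass, and one recovers the Kamae--Weiss condition.

\begin{thm}\label{thm:class}
Let $h(\mu)>0$. A non-superficial set $S$ preserves $\mu$-normality if and only if
\begin{enumerate}[\rm(i)]
\item $S$ is deterministic and has positive lower density,
\item $\mu$ is conditionally independent, and
\item $S$ preserves $\kappa$-normality, where $\kappa$ is the parameter measure of $\mu$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:mix}
Let $\mu$ be mixing of all orders and not a point mass. A non-superficial set $S$ preserves $\mu$-normality if and only if $\mu$ is i.i.d.\ and $S$ is deterministic of positive lower density.
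\end{cor}

The recent preprint~\cite{O} asserts that mixing implies mixing of all orders. Granting this, ordinary mixing suffices in Theorem~\ref{thm:destroy} and Corollary~\ref{cor:mix}. None of our proofs depends on it.

\section{Sampled measures and lifting}

Let $\xi$ be the law of a stationary process $(x,y)$, where $x$ has a compact metric alphabet and $y$ is binary with law $\nu$. Put $A=\{y_0=1\}$ and assume $\nu(A)>0$. Under $\xi_A=\xi(\cdot|A)$, by recurrence, the $1$'s of $y$ occupy positions
\[
\cdots<t_{-1}<t_0=0<t_1<\cdots.
\]
The \emph{sampled measure} $\hat\xi$ is the law of $z_n=x_{t_n}$ under $\xi_A$. It is invariant, because the first return map to $A$ preserves $\xi_A$.

\begin{lem}\label{lem:sample}
Let $\xi(A)>0$. If invariant measures $\xi_j$ converge to $\xi$, then $\hat\xi_j\to\hat\xi$. If $(x,\one_S)$ generates $\xi$ along $(N_k)$, then $x|_S$ generates $\hat\xi$ along $\#(S\cap[1,N_k])$.
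\end{lem}
\begin{proof}
For continuous $f$, put $F(x,y)=y_0f(x_{t_0},\dots,x_{t_r})$, with $F=0$ where $t_r$ is undefined. This bounded function can be discontinuous only where $y_0=1$ and $y$ ends in zeros, which is a $\xi$-null set. Hence its integrals converge along any sequence of measures tending to $\xi$. Dividing by the measures of $A$ gives both claims.
\end{proof}

If $S$ has positive lower density, then every measure quasi-generated by $x|_S$ arises in this way: if it is generated along $(n_k)$, pass to a subsequence of $N_k=s_{n_k}$.

We also need to realize joinings by $\mu$-normal points. For ergodic $\mu$ such results are due to Kamae~\cite{K1,K2} and Downarowicz and Weiss~\cite{DW} (see also~\cite{D}). For generic $y$ see~\cite{CDS}. The following version covers non-ergodic measures.

\begin{lem}\label{lem:lift}
Let $\nu$ be derived from $S$. Let $\xi$ be a joining of $\mu$ and $\nu$ under which $x$ is independent of the shift-invariant events of $y$. Then there is a $\mu$-normal $x\in\Lambda^\N$ such that $(x,\one_S)$ quasi-generates $\xi$.
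\end{lem}
The hypothesis holds for $\xi=\mu\times\nu$, and it holds for every joining if $\mu$ is ergodic.

\begin{proof}
Let $\one_S$ generate $\nu$ along $(N_k)$. Enumerate the indicators of cylinders in $x$ as $f_1,f_2,\dots$ and those in $(x,y)$ as $F_1,F_2,\dots$. We first construct, for each $j$, a sequence $x^j$ such that for $i\le j$
\begin{equation}\label{eq:approx}
\limsup_N|\Av_Nf_i(x^j)-\mu(f_i)|<\tfrac1j,\qquad
\limsup_k|\Av_{N_k}F_i(x^j,\one_S)-\xi(F_i)|<\tfrac1j.
\end{equation}
Let $r$ bound the lengths of these cylinders. For words $w,C$ of length $L$, let $f_i[w]$ and $F_i[w,C]$ be the numbers of occurrences of the corresponding blocks, divided by $L$.

The variables $f_i[x_{[1,L]}]$ converge in $L^1$ to an invariant function $f_i^*$ of $x$. The function $\E_\xi(f_i^*|y)$ is invariant, so by hypothesis it equals $\mu(f_i)$. Shifting $[1,L]$ so that it is centered at $0$ and using martingale convergence, we obtain
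\[
\big\|\E_\xi\big(f_i[x_{[1,L]}]\,\big|\,y_{[1,L]}\big)-\mu(f_i)\big\|_1\longrightarrow0.
\]
Fix $\eta>0$. Call $C\in\{0,1\}^L$ good if $\nu([C])>0$ and, on $\{y_{[1,L]}=C\}$, this conditional expectation is within $\eta$ of $\mu(f_i)$ for all $i\le j$. Choose $L>(r+2)/\eta$ so that the good words have total measure greater than $1-\eta$. Let $Q_C=\Law_\xi(x_{[1,L]}|y_{[1,L]}=C)$ for good $C$, and $Q_C=\Law_\mu(x_{[1,L]})$ otherwise. Then
\begin{equation}\label{eq:kernel}
\Big|\int f_i[w]\,dQ_C-\mu(f_i)\Big|\le\eta\ \text{ for all }C,\qquad
\Big|\sum_C\nu([C])\int F_i[w,C]\,dQ_C-\xi(F_i)\Big|\le2\eta.
\end{equation}

Cut $\N$ into segments of length $L^2$ and treat them independently as follows. Skip a uniformly distributed number $0,\dots,L-1$ of places, and then lay down $L-1$ consecutive windows of length $L$. Fill a window in which $\one_S$ reads $C$ with a word drawn from $Q_C$. Put a fixed symbol in the remaining places.

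Each of the first $L^2-L$ places of a segment starts a window with probability $1/L$. At most $(r+1)L$ occurrences of a given block start in the segment without lying in a window. By the strong law of large numbers, almost surely $\Av_NF_i$ differs by at most $\eta+o(1)$ from
\[
\frac1N\sum_{n=1}^N\int F_i[w,C_n]\,dQ_{C_n}(w),\qquad C_n=\one_S|_{[n,n+L)},
\]
and similarly for $f_i$. With \eqref{eq:kernel} and $3\eta<1/j$, this gives \eqref{eq:approx}.

Now we splice the sequences $x^j$. Put $n_0=0$ and choose $n_j>jn_{j-1}$ among the $N_k$, so large that the second estimate for $x^j$ holds at $n_j$, and the first estimates for $x^j$ and $x^{j+1}$ hold at every $N\ge n_j$. Let $x=x^j$ on $(n_{j-1},n_j]$. Then $(x,\one_S)$ generates $\xi$ along $(n_j)$. For $n_j<N\le n_{j+1}$, the interval $[1,n_{j-1}]$ has length at most $N/j$. Up to boundary terms, the sums of $f_i-\mu(f_i)$ over $(n_{j-1},n_j]$ and $(n_j,N]$ are differences of initial sums for $x^j$ and $x^{j+1}$, so they are $O(N/j)$. Thus $x$ is $\mu$-normal.
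\end{proof}

For ergodic measures, both preservation and destruction can now be decided from the derived measures alone (compare \cite[Questions~1 and~2]{AD}).

\begin{prop}\label{prop:crit}
Let $\mu$ be ergodic.
\begin{enumerate}[\rm(a)]
\item $S$ preserves $\mu$-normality if and only if it has positive lower density and $\hat\xi=\mu$ for every joining $\xi$ of $\mu$ with a derived measure.
\item $S$ destroys $\mu$-normality if and only if some derived measure $\nu\ne\delta_{\bar0}$ has no joining $\xi$ with $\mu$ such that $\hat\xi=\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) and the ``if'' part of (b) follow from the two lemmas and \cite[Theorem~7]{AD}. Suppose that every derived $\nu\ne\delta_{\bar0}$ has a joining with $\hat\xi=\mu$. We construct $x$ such that $x$ and $x|_S$ are both $\mu$-normal.

Enumerate the blocks over $\Lambda$. Call a word $j$-typical if it has length at least $j$ and the first $j$ blocks occur in it with frequencies within $1/j$ of their measures. Call a binary word $C$ $j$-admissible if there is a $j$-typical word $w_j(C)$ of the same length whose restriction to the $1$'s of $C$ is empty or $j$-typical. For each derived $\nu$, the ergodic theorem, applied to $x$ and to $z$, shows that $\nu$-almost every $y$ begins with a $j$-admissible word. By Dini's theorem on the compact set of derived measures, there is a finite family $\mathcal G_j$ of $j$-admissible words such that the places of $\one_S$ where no word of $\mathcal G_j$ begins have upper density less than $1/j$. Let $j(n)\to\infty$ so slowly that the places $n$ where no word of $\mathcal G_{j(n)}$ begins have density zero, and the words of $\mathcal G_{j(n)}$ have lengths $o(\#(S\cap[1,n]))$.

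Read $\one_S$ from the left. If some $C\in\mathcal G_{j(n)}$ begins at the current place $n$, write $w_{j(n)}(C)$ in $x$ and move past it. Otherwise leave $x_n$ blank and move one step. The blanks have density zero, so $x$ is $\mu$-normal however they are filled.

The sequence $x|_S$ consists of increasingly typical words and maximal runs of blanks. Fill each run with an initial segment of one fixed $\mu$-normal sequence. For a block $B$ and $\eta>0$, the number of occurrences of $B$ in such a segment of length $\ell$ is within $\eta\ell+O_{B,\eta}(1)$ of $\ell\mu([B])$. The first $M$ places of $x|_S$ meet only $o(M)$ words and runs, and each of these words has length $o(M)$. Hence $x|_S$ is $\mu$-normal.
\end{proof}

\section{Sets that destroy normality}

We begin with a set that is independent of the sampled process. Invariance under all subsequences was studied by Ryll-Nardzewski~\cite{Ry}, and invariance under all progressions by Jenvey~\cite{Je}. Here only one sampling rule is available. The last assertion below can also be deduced from \cite[Lemma~13]{AD}.

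\begin{prop}\label{prop:fixed}
If $b(\nu)>0$ and $\widehat{\mu\times\nu}=\mu$, then $\mu$ is conditionally independent. If in addition $\mu$ is mixing of all orders, then it is i.i.d.
\end{prop}
\begin{proof}
Let $u$ be a finite coarsening and $f$ the indicator of one of its symbols. The prediction error
\begin{equation}\label{eq:e}
e(n)=\big\|f(u_0)-\E(f(u_0)|u_{\le-n})\big\|_2^2\qquad(n\ge1)
\end{equation}
is nondecreasing in $n$. The process $(u_{t_i})$ has the law of $u$, so some function of $(u_{t_i})_{i\le-n}$ predicts $f(u_0)$ with error $e(n)$. Given $y$, this predictor is a function of $u_{\le t_{-n}}$, while $u$ retains its law. Therefore
\[
e(n)\ge\E\,e(|t_{-n}|).
\]
We always have $|t_{-n}|\ge n$, and $|t_{-n}|\ge n+1$ with probability at least $b(\nu)/\nu(A)>0$. Thus $e(n)=e(n+1)$ for all $n$, and the conditional expectations in \eqref{eq:e} all coincide.

It follows that $\Law(u_0|u_{<0})$ is measurable with respect to the tail of $u$, hence with respect to $\Pi$. By \eqref{eq:ent} it equals $\Law(u_0|u_{<0},\Pi)$. So the $u_n$ are independent given $\Pi$. As $u$ was arbitrary, so are the $x_n$.

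For the last assertion, let $t^1,t^2,\dots$ be independent copies of the random map $n\mapsto t_n$, independent of $x$, and put $\theta_r=t^r\circ\cdots\circ t^1$. Each process $(x_{\theta_r(n)})_n$ has law $\mu$. The gap $\theta_r(n+1)-\theta_r(n)$ never decreases with $r$, and at each step it increases with conditional probability at least $b(\nu)/\nu(A)$. All gaps thus tend to infinity almost surely. Mixing of all orders and bounded convergence give $\mu([a_1\dots a_k])=\prod_i\mu([a_i])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:destroy}]
Let $B$ be a cylinder on the coordinates $1,\dots,k$. Choose a finite coarsening $u$ which determines $B$, and let $g_B$ be the conditional probability of $B$ given the tail of $u$. Then $g_B$ is $\Pi$-measurable and $\eta_n=\|\mu(B|u_{\le-n})-g_B\|_1\to0$. By \eqref{eq:ent}, for any joining $\xi$ of $\mu$ with any $\nu$, and any event $D$ depending on $y$,
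\begin{equation}\label{eq:near}
\Big|\xi(B\times D)-\int g_B(x)\one_D(y)\,d\xi\Big|\le\eta_n+\sqrt{(n+k)h(\nu)/2}\qquad(n\ge1).
\end{equation}
If $\nu$ is disjoint from the Pinsker factor, the integral equals $\mu(B)\nu(D)$.

Suppose that the theorem fails for some $\delta$. By Lemma~\ref{lem:sample} there are measures $\nu_j$ disjoint from the Pinsker factor, with $b(\nu_j)\ge\delta$ and $h(\nu_j)\to0$, and joinings $\xi_j$ of $\mu$ and $\nu_j$ with $\hat\xi_j=\mu$. We may assume that $\nu_j\to\nu$, and then $b(\nu)\ge\delta$. Letting first $j$ and then $n$ tend to infinity in \eqref{eq:near}, we get $\xi_j\to\mu\times\nu$. Lemma~\ref{lem:sample} gives $\widehat{\mu\times\nu}=\mu$. This contradicts Proposition~\ref{prop:fixed}, which makes no assumption on the entropy of the limit $\nu$.
\end{proof}

For the linear bound we condition on the boundary of $S$. This event may be very rare, so we need a local estimate.

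\begin{lem}\label{lem:local}
Let $u_n=u_0\circ T^n$ be a finite-valued process on an invertible system $(\Omega,\Prob,T)$, with mixing coefficients at most $\phi(N)$. Let $\Y$ be a factor, and let $J\in\Y$ with $\Prob(J)>0$. Let $\tau_0<\dots<\tau_m$ be $\Y$-measurable integer functions on $J$ such that each map $\omega\mapsto T^{\tau_i(\omega)}\omega$ is injective on $J$. For $\Psi$ with values in $[0,1]$, put $\bar\Psi(n_0,\dots,n_m)=\E\Psi(u_{n_0},\dots,u_{n_m})$. Then, for every $N\ge1$,
\[
\big|\E\big(\Psi(u_{\tau_0},\dots,u_{\tau_m})-\bar\Psi(\tau_0,\dots,\tau_m)\,\big|\,J\big)\big|
\le(m+1)\Big(2\phi(N)+N\sqrt{\tfrac{h(\Y)}{2\Prob(J)}}\Big).
\]
\end{lem}
\begin{proof}
Put $D_t=\|\Law(u_t|u_{<t},\Y)-\Law(u_t|u_{<t})\|=D_0\circ T^t$. By \eqref{eq:ent}, $\E D_0^2\le h(\Y)/2$.

Fix integers $n_0<\dots<n_m$ and let $M_t=\E(\Psi(u_{n_0},\dots,u_{n_m})|u_{\le t})$. Since $0\le M_t\le1$,
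\[
|\E(M_t-M_{t-1}|u_{<t},\Y)|\le D_t.
\]
Let $\Psi_i$ be obtained from $\Psi$ by keeping $u_{n_0},\dots,u_{n_{i-1}}$ and integrating the other variables against their unconditional joint law. For $n_{i-1}\le t\le n_i-N$ (with $n_{-1}=-\infty$) we have $|M_t-\Psi_i|\le\phi(N)$. So $M_t$ changes by at most $2\phi(N)$ across each of these ranges. Telescoping from $\Psi_0=\bar\Psi(n_0,\dots,n_m)$ to $M_{n_m}$, we get
\[
\big|\E(\Psi(u_{n_0},\dots,u_{n_m})|\Y)-\bar\Psi(n_0,\dots,n_m)\big|
\le2(m+1)\phi(N)+\sum_{i=0}^m\sum_{l=0}^{N-1}\E(D_{n_i-l}|\Y).
\]
Integrate this over the part of $J$ where $\tau_i=n_i$ for all $i$, and sum over $(n_i)$. The map $\omega\mapsto T^{\tau_i(\omega)-l}\omega$ is injective on $J$ and is piecewise a power of $T$, so it preserves measure. Hence $\int_JD_{\tau_i-l}^2\,d\Prob\le h(\Y)/2$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
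As $\mu$ is not i.i.d., we can choose $u$ and $f$ in \eqref{eq:e} with $e(1)<\operatorname{Var}f(u_0)$. By $\phi$-mixing $e(n)\to\operatorname{Var}f(u_0)$, so $e(n)<e(n+1)$ for some $n$. Choose $m\ge n$ and a $[0,1]$-valued function $\psi$ such that
\[
\Psi(u_{-m},\dots,u_0)=\big(f(u_0)-\psi(u_{-m},\dots,u_{-n})\big)^2
\]
has mean $e(n+1)-\gamma$ with $\gamma>0$. Fix $N$ with $4(m+1)\phi(N)\le\gamma/2$. These choices depend only on $\mu$.

Suppose that $S$ does not destroy $\mu$-normality, and let $\nu$ be a derived measure with $b(\nu)>0$. Lemma~\ref{lem:sample} gives a joining $\xi$ of $\mu$ and $\nu$ with $\hat\xi=\mu$. Put
\[
J=\{y_{-1}=0,\ y_0=1\},\qquad I=\E_\xi\big(\Psi(u_{t_{-m}},\dots,u_{t_0})\,\big|\,J\big),
\]
and $R=(m+1)\big(2\phi(N)+N\sqrt{h(\nu)/(2b(\nu))}\big)$. We estimate $I$ in two ways.

First apply Lemma~\ref{lem:local} to $\xi$, with $\Y$ generated by $y$ and $\tau_i=t_{i-m}$. The associated maps are powers of the first return map to $A$, so they are injective. On $J$ we have $t_{-n}\le-n-1$, hence $\bar\Psi(t_{-m},\dots,t_0)\ge e(n+1)$. Thus $I\ge e(n+1)-R$.

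Next apply the lemma to the induced system on $A$, with the process $(u_{t_i})$, the trace of $\Y$, and $\tau_i=i-m$. This process has the law of $u$. By Abramov's formula the factor has entropy $h(\nu)/\nu(A)$, while $\xi_A(J)=b(\nu)/\nu(A)$. So the error is again $R$, and $I\le e(n+1)-\gamma+R$.

Therefore $\gamma\le2R$, which yields
\[
h(\nu)\ge\frac{\gamma^2}{8(m+1)^2N^2}\,b(\nu).\qedhere
\]
\end{proof}

\section{Non-deterministic sets}

To prove Theorem~\ref{thm:join} we attach to each process a Gaussian innovation sequence, using a randomized form of Rosenblatt's transformation~\cite{Ro}. We then correlate the two sequences slightly, at a suitable lag. The Hermite expansion used below is standard (see~\cite{Ja}).

\begin{proof}[Proof of Theorem~\ref{thm:join}]
\emph{Step 1: innovations.} The indicator processes of the symbols together generate $x$. So for some $a$ the process $u_n=\one_{\{x_n=a\}}$ has positive entropy. Thus $r_n=\Prob(u_n=1|u_{<n})$ lies in $(0,1)$ with positive probability. Let $(V_n)$ be i.i.d.\ uniform on $(0,1)$ and independent of $x$. Put
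\[
U_n=\begin{cases}r_nV_n&\text{if }u_n=1,\\ r_n+(1-r_n)V_n&\text{if }u_n=0,\end{cases}
\qquad G_n=-\Phi^{-1}(U_n),
\]
where $\Phi$ is the standard normal distribution function. Given $\mathcal F_{n-1}=\sigma(u_i,V_i:i<n)$, the variable $U_n$ is uniform. Hence $(G_n)$ is an i.i.d.\ standard Gaussian sequence, jointly stationary with $x$, and $G_n$ is independent of $\mathcal F_{n-1}$.

Let $\alpha_k=\E(u_0G_{-k})$. Then $\alpha_k=0$ for $k<0$, and $\sum\alpha_k^2\le1$ by Bessel's inequality. Since $u_0=1$ exactly when $G_0>-\Phi^{-1}(r_0)$, we also have
\[
\alpha_0=\E\int_{-\Phi^{-1}(r_0)}^\infty g\,d\Phi(g)>0.
\]
The same construction for $y$ gives a symbol $a'$, its indicator process $u'$, a Gaussian sequence $G'$ and coefficients $\alpha'_k$.

\emph{Step 2: the lag.} The series $\alpha(\zeta)=\sum_{k\ge0}\alpha_k\zeta^k$ and $\alpha'(\zeta)=\sum_{k\ge0}\alpha'_k\zeta^k$ are nonzero elements of the Hardy space $H^2$. By a theorem of F.~and M.~Riesz, the boundary values of such a function are nonzero almost everywhere \cite[Theorem~17.18]{Ru}. So $\alpha\overline{\alpha'}$ is a nonzero integrable function on the circle, and it has a nonzero Fourier coefficient. That is, for some $\ell\in\Z$,
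\[
c=\sum_k\alpha_{k+\ell}\,\alpha'_k\ne0.
\]

\emph{Step 3: the joining.} For $|\rho|<1$, couple $G$ and $G'$ so that the pairs $(G_{n-\ell},G'_n)$ are i.i.d.\ Gaussian vectors with correlation $\rho$. Given $(G,G')$, draw $x$ from $\Law(x|G)$ and, independently, $y$ from $\Law(y|G')$. These kernels commute with the shift, so the law $\xi_\rho$ of $(x,y)$ is a joining of $\mu$ and $\nu$.

Expand $\E(u_0|G)$ in orthonormal products of Hermite polynomials in the variables $G_{n-\ell}$, and $\E(u'_0|G')$ likewise in the variables $G'_n$. Two such products with different multi-indices are orthogonal. Two with the same multi-index of total degree $d$ have inner product $\rho^d$. The coefficients of $G_{-k-\ell}$ and $G'_{-k}$ are $\alpha_{k+\ell}$ and $\alpha'_k$, so the terms of degree one contribute $c\rho$. Both functions have norm at most $1$, so the Cauchy--Schwarz inequality gives
\[
\big|\operatorname{Cov}_{\xi_\rho}(u_0,u'_0)-c\rho\big|\le\rho^2.
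\]
As $|c|\le1$, we may take $\rho=c/2$. The covariance is then at least $c^2/4>0$.

Finally, let $D$ be an invariant event of $y$. Then $\Prob(D|x,G,G')=\Prob(D|G')$ is an invariant function of an i.i.d.\ sequence, hence constant. So $D$ is independent of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nondet}]
(a) Let $h(\mu)>0$, and let $\nu$ be a measure of positive entropy derived from $S$. Take $\xi$ and $a$ from Theorem~\ref{thm:join}. Since $y$ is binary, $\hat\xi([a])=\xi(x_0=a|y_0=1)\ne\mu([a])$. By Lemmas~\ref{lem:lift} and~\ref{lem:sample}, $x|_S$ quasi-generates $\hat\xi$ for some $\mu$-normal $x$. So $S$ does not preserve simple $\mu$-normality.

If $h(\mu)=0$, let $\one_S$ be a classically normal binary sequence. Its derived measure is Bernoulli, hence disjoint from $\mu$. By Lemma~\ref{lem:sample}, $S$ preserves simple $\mu$-normality.

(b) Suppose that $S$ preserves $\mu$-normality and has a derived measure $\nu$ with $h(\nu)>0$. By (a), $h(\mu)=0$. By Lemmas~\ref{lem:lift} and~\ref{lem:sample}, $\widehat{\mu\times\nu}=\mu$.

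If $t_1$ were a function of $y_{\le0}$ on $A$, then $y_1$ would be a function of $y_{\le0}$ almost surely: look at the last $1$ in the past, and note that $y=\bar0$ almost surely if there is none. This would give $h(\nu)=0$. So there are $i\ne j$ and a set $D\subset A$ of pasts $y_{\le0}$, of positive measure, on which both $t_1=i$ and $t_1=j$ have positive conditional probability.

Fix $a\in\Lambda$. Under $(\mu\times\nu)_A$ the binary process $\one_{\{z_n=a\}}$ has entropy zero. So $\one_{\{x_{t_1}=a\}}$ is almost surely a function of $z_{\le0}$, and hence of $(x,y_{\le0})$. By independence, $\Law(t_1|x,y_{\le0})=\Law(t_1|y_{\le0})$. Thus, for almost every $x$ and almost every past in $D$, this function equals both $\one_{\{x_i=a\}}$ and $\one_{\{x_j=a\}}$. As $a$ was arbitrary, $x_i=x_j$ almost surely, and $\mu$ is periodic.

Conversely, let $\mu$ have period $q$. Take a normal sequence $\omega\in\{0,1\}^\N$ and put
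\[
s_n=(2q+1)n+q\omega_n.
\]
The measure derived from this set has entropy $(\log2)/(2q+1)$. If $x$ is $\mu$-normal, then $x_{i+q}=x_i$ off a set of density zero. Fix $k$. For $n$ off a set of density zero, the block $(x_{s_n},\dots,x_{s_{n+k}})$ therefore occurs in $x$ at each of the places $(2q+1)n+lq$, $0\le l\le2q$. As $n$ and $l$ vary, these places cover every large integer exactly once. So $x|_S$ has the same block frequencies as $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Let $h(\mu)>0$ and let $x_0$ be independent of $\Pi$. Determinism and positive lower density are necessary, by Theorem~\ref{thm:nondet}(a) and \cite[Theorem~7]{AD}. For $B=[a]$ the function $g_B$ in \eqref{eq:near} is constant, so $\hat\xi([a])=\mu([a])$ whenever $h(\nu)=0$. Sufficiency follows from Lemma~\ref{lem:sample}.

If $h(\mu)=0$, the characterization fails by Theorem~\ref{thm:nondet}(a). If $\mu(x_0=a|D)\ne\mu([a])$ for some $D\in\Pi$, take a pair $(x,\one_S)$ which is normal for the law of the process $(x_n,\one_D(\sigma^nx))$. Then $S$ is deterministic, has positive density, and changes the frequency of $a$.
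\end{proof}

\section{Preservation of normality in positive entropy}

For an invariant measure $\kappa'$ on $\Delta^\Z$, draw $p$ from $\kappa'$ and then draw the $x_n$ independently from the laws $p_n$. Let $\lambda_{\kappa'}$ be the law of $(x,p)$ and $\mu_{\kappa'}$ the law of $x$. A conditionally independent measure with parameter measure $\kappa$ equals $\mu_\kappa$.

\begin{lem}\label{lem:param}
The map $\kappa'\mapsto\mu_{\kappa'}$ is injective on measures of entropy zero. Moreover, suppose that $(x,p,y)$ is stationary, $(x,p)$ has law $\lambda_\kappa$, the processes $p$ and $y$ have entropy zero, and $\Prob(A)>0$. Then the law $\kappa'$ of $(p_{t_n})$ given $A$ has entropy zero, and the law of $(x_{t_n})$ given $A$ is $\mu_{\kappa'}$.
\end{lem}
\begin{proof}
The process $(p,y)$ has entropy zero. For a finite coarsening $u_n=\pi(x_n)$, two applications of \eqref{eq:ent} give
\[
\Law(u_0|u_{<0},p,y)=\Law(u_0|u_{<0})=\Law(u_0|u_{<0},p)=\pi_*p_0.
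\]
The last two equalities, applied to indicators of symbols, recover $p$ from $x$ by a rule which depends only on the law of $x$. This proves injectivity. The full chain shows that, given $(p,y)$, the $x_n$ are independent with laws $p_n$. Hence the $x_{t_n}$ are conditionally independent with laws $p_{t_n}$. Finally, $\kappa'$ is a factor of the system induced by $(p,y)$ on $A$, so it has entropy zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Suppose that $S$ preserves $\mu$-normality. Condition (i) follows from Theorem~\ref{thm:nondet} and \cite[Theorem~7]{AD}. Choose a derived $\nu$ with $b(\nu)>0$. Lemmas~\ref{lem:lift} and~\ref{lem:sample} give $\widehat{\mu\times\nu}=\mu$, so (ii) follows from Proposition~\ref{prop:fixed}.

For (iii), let $p\in\Delta^\N$ be $\kappa$-normal and draw the $x_n$ independently from $p_n$. For a continuous function $F$ of finitely many coordinates, the variables $F(\sigma^n(x,p))$ are bounded and finitely dependent, and their means are given by a continuous function of $\sigma^np$. By the strong law, $(x,p)$ is almost surely $\lambda_\kappa$-normal. The point at infinity occurs in $x$ with density zero, so we may replace it by a fixed symbol. Now $x$ is $\mu$-normal, and hence so is $x|_S$. Let $p|_S$ generate $\kappa'$ along $(n_k)$. Pass to a subsequence of $(s_{n_k})$ along which $(x,p,\one_S)$ generates a measure. Lemmas~\ref{lem:sample} and~\ref{lem:param} give $h(\kappa')=0$ and $\mu_{\kappa'}=\mu=\mu_\kappa$. Hence $\kappa'=\kappa$, which proves (iii).

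Conversely, assume (i)--(iii) and let $x$ be $\mu$-normal. Under $\lambda_\kappa$ the variable $p_0$ is a measurable function of the first process. Approximate it in measure by continuous $\Delta$-valued functions $\theta_j$ of finitely many coordinates. Extend $x$ arbitrarily to the left and put $p^j_n=\theta_j(\sigma^nx)$. The pairs $(x,p^j)$ are normal for measures converging to $\lambda_\kappa$. Splicing the $p^j$ as at the end of the proof of Lemma~\ref{lem:lift}, we obtain $p$ such that $(x,p)$ is $\lambda_\kappa$-normal. By (iii), $p|_S$ is $\kappa$-normal. By (i) and Lemmas~\ref{lem:sample} and~\ref{lem:param}, every measure quasi-generated by $x|_S$ equals $\mu_\kappa=\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
If $S$ preserves $\mu$-normality then, as above, $\widehat{\mu\times\nu}=\mu$ for some $\nu$ with $b(\nu)>0$. So $\mu$ is i.i.d.\ by Proposition~\ref{prop:fixed}. For a nontrivial i.i.d.\ measure Theorem~\ref{thm:class} applies, and (iii) follows from positive lower density because $\kappa$ is a point mass.
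\end{proof}

\section{Examples}

The first example shows that Theorem~\ref{thm:linear} is sharp up to the constant.

\begin{example}\label{ex:markov}
Let $x$ be a stationary mixing finite Markov chain with law $\mu$, and cut it into excursions from a state $a$. Fix $L$. Let $S$ be the union of the excursions whose starting time $t$ has $\lfloor t/L\rfloor$ even. The decision to keep an excursion depends only on what precedes it, so the kept excursions are i.i.d.\ with the original law. Almost surely, both $x$ and $x|_S$ are $\mu$-normal.

Let $d_k$ be the waiting time for $a$ from time $kL$. The sequence $\one_S$ is determined by the stationary process $(d_k)$, and almost surely it generates a measure $\nu_L$ with
\[
h(\nu_L)\le\frac{H(d_0)}L,\qquad \frac{\Prob(d_0<L,\ d_1<L)}{2L}\le b(\nu_L)\le\frac1{2L}.
\]
Here $H(d_0)$ is finite and does not depend on $L$. Thus $b(\nu_L)\to0$, while $h(\nu_L)/b(\nu_L)$ stays bounded.
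\end{example}

Under CPE alone, $\eps$ in Theorem~\ref{thm:destroy} may have to decay arbitrarily fast with $\delta$.

\begin{example}\label{ex:renewal}
Let $\eps_j>0$ be arbitrary. Take positive integers $\ell_1<\ell_2<\cdots$. Concatenate independent words, choosing $W_j=10^{2\ell_j}$ with probability $q_j=2^{-j}/(2\ell_j)$ and the word $1$ with the remaining probability. The mean length of a word is $2$. The corresponding stationary renewal measure $\mu$ is a factor of an aperiodic positive recurrent Markov chain, so it has CPE. It is not i.i.d., since $101$ never occurs.

Fix $j$ and group the occurrences of $W_j$ in the concatenation $x$ into consecutive pairs. In each pair keep the initial $1$ of the first copy and every second $0$ of both copies. Discard the rest of the two copies and everything between them. Let $S_j$ consist of all places not discarded. Write $x=Z_1Z_2\cdots$, where the i.i.d.\ stretches $Z_i$ end at the successive copies of $W_j$. Then $x|_{S_j}=Z_1Z_3Z_5\cdots$, so almost surely $S_j$ does not destroy $\mu$-normality.

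The pairs have frequency $q_j/4$, and each creates at least $2\ell_j$ blocks $01$ in $\one_{S_j}$. So the derived measure satisfies $b(\nu_j)\ge2^{-j-2}$. Also, $S_j$ is determined by the starting places of the first and second copies. Hence $h(\nu_j)$ is at most the entropy of the probability vector $(q_j/4,q_j/4,1-q_j/2)$, which is less than $\eps_j$ if $\ell_j$ is large.
\end{example}

The disjointness assumption in Theorem~\ref{thm:destroy} cannot be dropped.

\begin{example}
Let $(a_n)$ be a normal binary sequence, and let $\mu$ be generated by $x=a_1a_1a_2a_2\cdots$. Its Pinsker factor is the two-point phase, and $\mu$ is not conditionally independent. For $S=\{n:n\equiv1,2\bmod4\}$, the sequence $x|_S=a_1a_1a_3a_3\cdots$ is $\mu$-normal by Wall's theorem. So $S$ does not destroy $\mu$-normality. By Theorem~\ref{thm:class} it does not preserve it either.
\end{example}

The last example shows that weak mixing cannot replace mixing of all orders. It also indicates the difficulty of the case of entropy zero.

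\begin{example}\label{ex:gauss}
Let $\varrho$ be a symmetric, continuous, singular probability measure on the circle. The centered Gaussian process $G$ with spectral measure $\varrho$ is weakly mixing and has entropy zero (see~\cite{Gl,dlR}). The same is true of the law $\mu^\varrho$ of $x_n=\operatorname{sign}G_n$. The identity $\E(x_0x_n)=\frac2\pi\arcsin\hat\varrho(n)$ shows that $\mu^\varrho$ determines $\varrho$.

Weakly mixing systems are disjoint from finite cycles. By Lemma~\ref{lem:sample}, $m\N$ therefore preserves $\mu^\varrho$-normality if $\varrho$ is invariant under multiplication by $m$, and destroys it otherwise. In particular, asking whether $2\N$ and $3\N$ can both preserve normality for some $\mu^\varrho$ is asking for a continuous singular measure invariant under $\times2$ and $\times3$. This is Furstenberg's problem.
\end{example}

\section{Open questions}

\begin{que}
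What is the best constant $c$ in Theorem~\ref{thm:linear} for the Gauss measure, or for a two-state Markov chain?
\end{que}

\begin{que}
For which ergodic $\nu$ of entropy zero does the equation $\widehat{\mu\times\nu}=\mu$ have a non-periodic ergodic solution $\mu$ of entropy zero?
\end{que}

Step 2 in the proof of Theorem~\ref{thm:join} uses the order of $\Z$, whereas \cite[Theorem~5.5]{BDV} holds in the amenable setting.

\begin{que}
Does Theorem~\ref{thm:join} hold for actions of every torsion-free countable amenable group?
\end{que}

\end{document}
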